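\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Y}{\mathbf{Y}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks[3]

\begin{document}

\title[Extreme values of high derivatives of zeta]
{Extreme values of high derivatives of the zeta function on the 1-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

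\begin{abstract}
Let $\Y_\ell$ be the $\ell$-th moment of the Dickman function. We prove that for large $T$,
\[
\max_{T\le t\le 2T}\big|\zeta^{(\ell)}(1+it)\big|\ge \Y_\ell\Big(\log_2T+\frac1{10}\Big)^{\ell+1}
\]
for all $\ell\le(\lambda_0+o(1))\log T$, where $\lambda_0=2.1555\ldots$, and that $\lambda_0$ is best possible. D.~Yang obtained the main term for $\ell\le\log_3T/\log_4T$. For $(1+\eps)\log T\le\ell\le\sqrt T$ we give an unconditional asymptotic formula for the maximum. We also extend Yang's conditional upper bounds to growing $\ell$. His conjecture on zeta sums implies that our lower bounds are sharp up to a factor $(1+o(1))^{\ell+1}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\rho$ be the Dickman function, and for integers $\ell\ge0$ put
\[
\Y_\ell=\int_0^\infty u^\ell\rho(u)\,du,\qquad
M_\ell(T)=\max_{T\le t\le 2T}\big|\zeta^{(\ell)}(1+it)\big|.
\]
Yang \cite[Theorem 1]{Y} proved that
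\begin{equation}\label{yang}
M_\ell(T)\ge(\Y_\ell+o(1))(\log_2T)^{\ell+1}
\end{equation}
for $1\le\ell\le\log_3T/\log_4T$. Our main result adds a positive secondary term and finds the exact point at which the inequality breaks down. Let $\lambda_0=2.1555\ldots$ be the root larger than $1$ of $\lambda(1-\log\lambda)=\frac12$.

\begin{theorem}\label{main}
For every sufficiently large $T$ there is an integer $\ell_0(T)=(\lambda_0+o(1))\log T$ such that the inequality
\begin{equation}\label{mainineq}
M_\ell(T)\ge\Y_\ell\Big(\log_2T+\frac1{10}\Big)^{\ell+1}
\end{equation}
is true for all $0\le\ell\le\ell_0(T)$ and false for all $\ell_0(T)<\ell\le e^T$. For fixed $\eps>0$ we even have $M_\ell(T)=o\big(\Y_\ell(\log_2T)^{\ell+1}\big)$ uniformly for $(\lambda_0+\eps)\log T\le\ell\le e^T$.
\end{theorem}

\begin{remark}
Some condition like $\ell\le e^T$ is needed. If $T$ is fixed and $\ell\to\infty$, the pole gives $M_\ell(T)\sim\ell!/T^{\ell+1}$, and \eqref{mainineq} eventually holds again by Lemma \ref{moments}.
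\end{remark}

Beyond $\ell=(\log T)^{1/2+\eps}$ the main term itself can be enlarged. Define $\LL_\ell(T)$ and $F(\lambda)$ by
\[
M_\ell(T)=\Y_\ell\,\LL_\ell(T)^{\ell+1},\qquad
F(\lambda)=\begin{cases}2,&0<\lambda\le\frac12,\\ \lambda^{-1}e^{1-1/(2\lambda)},&\lambda\ge\frac12.\end{cases}
\]
The function $F$ is continuous, it decreases strictly on $[\frac12,\infty)$, and $F(\lambda_0)=1$.

\begin{theorem}\label{middle}
As $T\to\infty$, uniformly for $1\le\ell\le3\log T$,
\begin{equation}\label{middleineq}
\LL_\ell(T)\ge\Big(F\Big(\frac{\ell}{\log T}\Big)+o(1)\Big)\max\Big(\log\ell,\ \frac12\log_2T\Big).
\end{equation}
\end{theorem}

For larger orders we can evaluate the maximum without any hypothesis.

\begin{theorem}\label{asym}
Fix $\eps>0$. As $T\to\infty$, uniformly for $(1+\eps)\log T\le\ell\le\sqrt T$,
\[
M_\ell(T)\sim\zeta\Big(\frac{\ell}{\log T}\Big)\sqrt{\frac\pi T}\,\Big(\log\frac T\pi\Big)^{\ell}.
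\]
\end{theorem}

On the Riemann Hypothesis (RH), Yang \cite[Theorem 3]{Y} showed that $\LL_\ell(T)\le(2+o(1))\log_2T$ for fixed $\ell$. This bound also holds uniformly.

\begin{theorem}\label{upper}
Let $\frac12\le\Theta<1$, and assume that $\zeta(s)\ne0$ for $\Real s>\Theta$. As $T\to\infty$, uniformly for $0\le\ell\le e^T$,
\[
\LL_\ell(T)\le\Big(\frac1{1-\Theta}+o(1)\Big)\log_2T.
\]
\end{theorem}

\begin{remark}
On RH, Theorems \ref{middle} and \ref{upper} give $\LL_\ell(T)\sim2\log_2T$ for $(\log T)^{1-o(1)}\le\ell\le\frac12\log T$. So the factor $2$ cannot be lowered in a uniform statement. The preprint \cite{OAI} asserts that $\Theta=7/8$ is admissible. With that result, $\LL_\ell(T)/\log_2T$ lies between $1$ and $8+o(1)$ for all $\ell\le\ell_0(T)$.
\end{remark}

The following statement is a consequence of \cite[Conjecture 1]{Y}, applied with $T/2$ in place of $T$: for some $A>0$,
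\begin{equation}\label{yconj}
\sum_{n\le x}n^{-it}\ll\Psi\big(x,(\log T+\log^2x)(\log_2T)^A\big)\qquad(1\le x\le T/2,\ T\le t\le2T).
\end{equation}

\begin{theorem}\label{sharp}
Assume \cite[Conjecture 1]{Y}. Then \eqref{middleineq} holds with equality, uniformly for $1\le\ell\le3\log T$.
\end{theorem}

The size of the secondary term in \eqref{mainineq} is tied to a problem on divisors.

\begin{conjecture*}[Ruzsa]
For each $\eps>0$ there is $k(\eps)$ such that, for all integers $m\ge1$ and all $x>0$, at most $k(\eps)$ divisors of $m$ lie in $[x,x(1+m^{-\eps})]$.
\end{conjecture*}

It is usually stated for $x=\sqrt m$ (see \cite{ER}); the general case follows on applying that case to $m^3\lfloor mx^2\rfloor$. This bound is also the conclusion of Theorem 1.2 of the recent preprint \cite{Arcs}. We have not examined the input on which that theorem rests, so we keep the bound as a hypothesis.

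\begin{theorem}\label{ruzsa}
Assume Ruzsa's conjecture, and fix $C,\eps>0$. For large $T$ and all $\ell\le(\lambda_0-\eps)\log T$ we have $M_\ell(T)\ge\Y_\ell(\log_2T+C)^{\ell+1}$.
\end{theorem}

For $\ell=0$ the main term $e^\gamma\log_2T$ goes back to Littlewood (see \cite[Chapter 8]{T}). Granville and Soundararajan \cite{GS} conjectured that $\LL_0(T)-\log_2T-\log_3T$ tends to a constant. Aistleitner, Mahatab and Munsch \cite{AMM} reached $\log_2T+\log_3T+O(1)$ on the longer interval $[\sqrt T,T]$. We do not obtain the term $\log_3T$ on $[T,2T]$; see Section \ref{last}.

For derivatives, Yang \cite{Y0} and then Dong and Wei \cite{DW} gave lower bounds for $\ell\le\log T/\log_2T$. Their constants are at most $e^\gamma/(\ell+1)$, whereas $\Y_\ell=\ell^{\ell+o(\ell)}$. After \cite{Y}, Dong, Song, Wang and Zhang \cite{DSWZ} treated fixed $\ell$ near the 1-line. Dong, Q.~Yang, Zhao and Zhou \cite{Ded} carried \eqref{yang} over to Dedekind zeta functions, and noted that it holds for $\ell\le\log_3T/(\log_4T-\theta\log_5T)$ with any fixed $\theta<1$. This is the widest earlier range known to us.

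For small $\ell$ we use the resonance method of Soundararajan \cite{So}, with geometric weights on the small primes as in \cite{AMM}. Two features of our resonator appear in the work of Dong, Q.~Yang, Zhao and Zhou \cite{Small} on small values: the exponents of the primes may be negative, and the length is measured by the mean distance \eqref{Ddef}, which we take from that paper. With a further refinement they show that $|\zeta(1+it)|\le\zeta(2)e^{-\gamma}/(\log_2T+0.62727)$ somewhere in $[T,2T]$. We have not optimized our constant $\frac1{10}$.

The uniformity in $\ell$ comes from the next proposition. Its proof compares cumulants with those of the Dickman distribution, and needs no asymptotic formula for $\Psi(x,y)$. For large $y$ put
\begin{equation}\label{param}
w=y^{9/10},\qquad U=y^{7/10},\qquad a=1-y^{-1/20},\qquad\tau=1-y^{-1/4}.
\end{equation}

\begin{proposition}\label{sum}
Fix a non-increasing function $\varphi:(0,\infty)\to[0,1]$ which vanishes for large $x$ and for which
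\[
c(\varphi)=\int_0^1(\varphi(x)-1)\frac{dx}x+\int_1^\infty\varphi(x)\frac{dx}x
\]
is finite. Let $g$ be the multiplicative function with $g(p^j)=(\tau a)^j$ for $p\le w$, and with $g(p)=\tau\varphi(p/y)$ and $g(p^j)=0$ $(j\ge2)$ for $p>w$. Fix $c<c(\varphi)-\gamma/2$. Then for large $y$ and all $0\le\ell\le y^{2/3}$,
\[
\sum_{n\le e^{2U}}\frac{g(n)(\log n)^\ell}{n}\ge\Y_\ell(\log y+c)^{\ell+1}.
\]
\end{proposition}

\begin{proposition}\label{small}
For large $T$, the inequality \eqref{mainineq} holds for all $0\le\ell\le(\log T)^{2/3}$.
\end{proposition}

\textbf{Notations:} $\log_j$ is the $j$-fold logarithm, $\gamma$ is Euler's constant, and $p$ is always a prime. $\Psi(x,y)$ counts the integers $n\le x$ with no prime factor above $y$. For a positive rational $q=\prod_pp^{v_p(q)}$ we write $\Omega(q)=\sum_p|v_p(q)|$ and $h(q)=\sum_p|v_p(q)|\log p$.

\section{Preliminary Results}

The complete Bell polynomials are defined by
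\[
\exp\Big(\sum_{k\ge1}x_k\frac{z^k}{k!}\Big)=\sum_{\ell\ge0}\B_\ell(x_1,\dots,x_\ell)\frac{z^\ell}{\ell!}.
\]
They have non-negative coefficients, and $\partial\B_\ell/\partial x_1=\ell\,\B_{\ell-1}$. Replacing each $x_k$ by $L^kx_k$ multiplies $\B_\ell$ by $L^\ell$. Part (a) below is \cite[Remark 1]{Y}.

\begin{lemma}\label{moments}
{\rm(a)} $\Y_\ell=e^\gamma\B_\ell(1,\frac12,\dots,\frac1\ell)$.

{\rm(b)} $2\ell\,\Y_{\ell-1}\le(\ell+1)\Y_\ell$ for $\ell\ge1$. In particular $\Y_\ell\ge e^\gamma$.

{\rm(c)} As $\ell\to\infty$, we have $\Y_\ell^{1/\ell}\sim\ell/(e\log\ell)$ and $\Y_{\ell+1}/\Y_\ell\ge(2/e+o(1))\,\ell/\log\ell$.
\end{lemma}

\begin{proof}
We use two classical facts \cite[Lemma 2.6, Corollary 2.3]{HT}:
\[
\int_0^\infty\rho(u)e^{zu}du=\exp\Big(\gamma+\sum_{k\ge1}\frac{z^k}{k\cdot k!}\Big),\qquad\log\rho(u)\sim-u\log u.
\]
The first gives (a). Hence $\Y_\ell/\Y_{\ell-1}=1,\frac32,\frac{17}9,\frac{38}{17}$ for $\ell=1,2,3,4$. This ratio is non-decreasing by the Cauchy--Schwarz inequality, so it exceeds $2$ for $\ell\ge4$. This gives (b).

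For (c), substitute $u=v\ell/\log\ell$. We have $\rho(u)\le e^{-(1+o(1))v\ell}$ uniformly for $v\ge\frac13$, with equality for $v\le2$. The maximum of $ve^{-v}$ is $e^{-1}>\frac13$, so the first claim follows. The second follows from the first and from $\Y_{\ell+1}/\Y_\ell\ge(\Y_\ell/\Y_m)^{1/(\ell-m)}$ with $m=\lfloor\ell/2\rfloor$.
\end{proof}

By (c) and Stirling's formula, uniformly in $T$,
\begin{equation}\label{convert}
\LL_\ell(T)\sim\big(M_\ell(T)/\ell!\big)^{1/(\ell+1)}\log\ell\qquad(\ell\to\infty).
\end{equation}
For $0<R\le T/2$, let $Z(R)$ be the maximum of $|\zeta(1+it-z)|$ for $T\le t\le2T$ and $|z|\le R$. Cauchy's estimate $M_\ell(T)\le\ell!R^{-\ell}Z(R)$ gives
\begin{equation}\label{cauchy}
\LL_\ell(T)\le(1+o(1))\frac{\log\ell}R\big(RZ(R)\big)^{1/(\ell+1)}\qquad(\ell\to\infty).
\end{equation}

\begin{lemma}\label{euler}
Fix $0<R_0<\frac12$ and let $y=y(T)\to\infty$. Suppose that
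\begin{equation}\label{eulerhyp}
Z(R)\ll\exp\Big(\frac{y^R}{\log y}\Big)\prod_{p\le y}\big(1-p^{R-1}\big)^{-1}\qquad(0<R\le R_0).
\end{equation}
Then $\LL_\ell(T)\le(1+o(1))\max(\log y,\ R_0^{-1}\log\ell)$ as $\ell,T\to\infty$.
\end{lemma}

\begin{proof}
Let $v=\min(R_0\log y,\log\ell)$ and $R=v/\log y$. Then $v\to\infty$ and $e^v\le\ell$. Chebyshev's estimate and partial summation give $\sum_{p\le y}(p^R-1)/p\ll e^v/v$. By Mertens' theorem, $RZ(R)\ll v\exp(O(e^v/v))=e^{o(\ell)}$. Now apply \eqref{cauchy}.
\end{proof}

For mean values, fix $0<\theta\le\frac12$ and put $H=T^{1-\theta/2}$ and $\delta=T^{\theta-1}/4$. Define
\[
d\mu(t)=\frac{e^{-(t-3T/2)^2/H^2}}{H\sqrt\pi}\,dt,\qquad
\omega(\xi)=\begin{cases}e^{3iT\xi/2-H^2\xi^2/4},&|\xi|\le\delta,\\0,&|\xi|>\delta.\end{cases}
\]

\begin{lemma}\label{kernel}
Uniformly for real $\xi$ with $|\xi|\le(\log T)^3$ and for $0\le\ell\le3\log T$,
\begin{align*}
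\int_T^{2T}e^{i\xi t}d\mu(t)&=\omega(\xi)+O\big(e^{-T^{\theta/2}}\big),\\
\int_T^{2T}(-1)^\ell\zeta^{(\ell)}(1+it)e^{i\xi t}d\mu(t)&=\sum_{n\ge1}\frac{(\log n)^\ell}n\,\omega(\xi-\log n)+O\big(e^{-T^{\theta/2}}\big).
\end{align*}
\end{lemma}

\begin{proof}
We prove the second formula; the first is similar and simpler. Move the segment to the line $\Imag t=-1$, and extend it to that whole line. On the added pieces the Gaussian has mass $\ll e^{-T^\theta/4}$, and the other factors are $\ll\ell!\,2^\ell Te^{|\xi|}$ by Cauchy's estimate. Termwise integration now gives the formula without the cut-off in $\omega$. If $v=|\xi-\log n|>\delta$, then $H^2v^2/4\ge T^\theta/128+v$. So these terms contribute at most $e^{|\xi|-T^\theta/128}\sum_n(\log n)^\ell n^{-2}\ll e^{-T^{\theta/2}}$.
\end{proof}

\section{Proof of Proposition \ref{sum}}

\begin{proof}
We first replace the sum by a moment of a compound Poisson measure. Let $\Delta=(\log y)^{-2}$ and $x_i=we^{i\Delta}$ for $i\ge0$. Let $N_i$ be the number of primes in $(x_i,x_{i+1}]$, and put
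\[
W_i=(N_i-U)\frac{\tau\varphi(x_{i+1}/y)}{x_{i+1}}.
\]
Only indices with $x_i\ll y$ matter. The prime number theorem, with its classical error term, gives
\begin{equation}\label{Wi}
W_i\log x_i=(1+O(\Delta))\,\Delta\,\varphi(x_{i+1}/y).
\end{equation}
For each integer $m\ge1$ with no prime factor above $w$, and each sequence of integers $m_i\ge0$, place the mass
\begin{equation}\label{mass}
\frac{g(m)}m\prod_i\frac{W_i^{m_i}}{m_i!}\qquad\text{at the point}\qquad u=\log m+\sum_im_i\log x_i.
\end{equation}
Call the resulting measure $\nu$.

Suppose that $u\le U$ in \eqref{mass}. Consider the integers $n$ obtained by multiplying $m$ by $m_i$ distinct primes from $(x_i,x_{i+1}]$ for every $i$. They satisfy $u\le\log n\le2U$. Since $m_i\le U$, we have $\binom{N_i}{m_i}\ge(N_i-U)^{m_i}/m_i!$. So the sum of $g(n)/n$ over these $n$ is at least the mass in \eqref{mass}. Different data give different integers, and therefore
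\begin{equation}\label{tonu}
\sum_{n\le e^{2U}}\frac{g(n)(\log n)^\ell}n\ge\int_{[0,U]}u^\ell\,d\nu(u).
\end{equation}

Let $\sigma$ be the measure with mass $(\tau a)^jp^{-j}\log p$ at $j\log p$ for $p\le w$ and $j\ge1$, and with mass $W_i\log x_i$ at $\log x_i$. For real $z<1$,
\begin{equation}\label{laplace}
\int e^{zu}d\nu(u)=\exp\Big(\int\frac{e^{zu}}u\,d\sigma(u)\Big).
\end{equation}
At $z=\frac12$ this is $\exp(O(\sqrt y))$. Also $u^\ell\le e^{u/4}$ for $u\ge U$, because $\ell\le y^{2/3}$. Hence
\begin{equation}\label{tail}
\int_{(U,\infty)}u^\ell d\nu(u)\le\exp\big(-U/4+O(\sqrt y)\big)\le1/y.
\end{equation}
Expanding \eqref{laplace} in powers of $z$, we get
\begin{equation}\label{bell}
\int u^\ell d\nu(u)=e^{\kappa_0}\B_\ell(\kappa_1,\dots,\kappa_\ell),\qquad\kappa_k=\int u^{k-1}d\sigma(u).
\end{equation}

Next we bound all the $\kappa_k$ from below. By the prime number theorem, both $\sum_{p\le x}(\log p)/(p-1)$ and $\sum_{n\le x}\Lambda(n)/n$ equal $\log x-\gamma+o(1)$, and $\prod_{p\le x}(1-1/p)^{-1}=e^\gamma\log x+o(1)$. The factors $(\tau a)^j$ change $\kappa_0$ and $\kappa_1$ by $O(y^{-1/20}\log y)$. Using \eqref{Wi} and the monotonicity of $\varphi$, we find
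\begin{align*}
\kappa_1&=\log w-\gamma+\int_{\log w}^\infty\varphi(e^u/y)\,du+o(1)=\log y+c(\varphi)-\gamma+o(1),\\
\kappa_0&=\gamma+\log_2w+\int_{\log w}^\infty\varphi(e^u/y)\frac{du}u+o\Big(\frac1{\log y}\Big)=\gamma+\log_2y+\frac{c(\varphi)+o(1)}{\log y}.
\end{align*}
Fix $\eta>0$ and let $L=\log y+c(\varphi)-2\eta$. For large $y$ we then have $e^{\kappa_0}\ge e^\gamma L$ and $\kappa_1\ge L-\gamma$.

Since $\varphi\le1$, the same estimates give $u_0=u_0(\eta)>0$ such that $\sigma([0,u))\le u-\gamma+\eta/2$ for all $u\ge u_0$, once $y$ is large. The total mass of $\sigma$ is $\kappa_1$. Thus $\sigma([u,\infty))\ge L-u+\eta$ for $u\ge u_0$, and so $\sigma([u,\infty))\ge L-u-u_0$ for $0\le u<u_0$. For every $k\ge2$ it follows that
\[
\kappa_k\ge(k-1)\int_0^Lu^{k-2}\sigma([u,\infty))\,du\ge\frac{L^k}k+\eta L^{k-1}-(\eta+u_0)u_0^{k-1}\ge\frac{L^k}k.
\]
The last step needs only $L\ge u_0(1+u_0/\eta)$, a condition independent of $k$.

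Put $b(x)=e^\gamma\B_\ell(x,\frac12,\dots,\frac1\ell)$. Its coefficients are non-negative, so the inequality of arithmetic and geometric means gives $b(x)\ge b(1)x^{b'(1)/b(1)}$ for $x>0$. By Lemma \ref{moments}, $b(1)=\Y_\ell$ and $b'(1)/b(1)\le(\ell+1)/2$. Now \eqref{bell} yields
\[
\int u^\ell d\nu(u)\ge L^{\ell+1}b(1-\gamma/L)\ge\Y_\ell\big(L(L-\gamma)\big)^{(\ell+1)/2}.
\]
Here $\sqrt{L(L-\gamma)}=L-\gamma/2+o(1)$. We take $\eta$ small and conclude by \eqref{tonu} and \eqref{tail}.
\end{proof}

\section{Proof of Proposition \ref{small}}

We describe the resonator in a form that also serves for Theorem \ref{ruzsa}. A \emph{profile} is a family of functions $r_x:\Z\to[0,\infty)$, $0<x\le X$, with
\[
\sum_jr_x(j)^2=1,\qquad\sum_jj^2r_x(j)^2\ll x^{-2/3},
\]
such that $\varphi(x)=\sum_jr_x(j)r_x(j+1)$ is positive and non-increasing on $(0,X]$. We set $\varphi(x)=0$ for $x>X$, and require $c(\varphi)$ to be finite.

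Fix a profile and $K\ge1$. Let $y=K\log T$, and keep the notation \eqref{param}. For $p\le w$ let $r^{(p)}(j)=\sqrt{1-a^2}\,a^j$ if $j\ge0$, and $r^{(p)}(j)=0$ if $j<0$. For $w<p\le Xy$ let $r^{(p)}=r_{p/y}$. For positive rationals $q$ composed of primes $p\le Xy$, put
\[
r(q)=\prod_{p\le Xy}r^{(p)}(v_p(q)),\qquad\text{so that}\qquad\sum_qr(q)^2=1.
\]
Given functions $f_p:\Z\to\mathbb R$ with $|f_p(j+1)-f_p(j)|\le1$, define
\begin{gather*}
\CC(q)=\sum_{p\le Xy}f_p(v_p(q))\log p,\qquad\overline\CC=\sum_qr(q)^2\CC(q),\\
\QQ=\big\{q:\ r(q)>0,\ h(q)\le y^2,\ \CC(q)\le\overline\CC+y^{0.99}\big\}.
\end{gather*}

\begin{lemma}\label{reson}
Fix $0<\theta\le\frac12$ and $c<c(\varphi)-\gamma/2$. Suppose that every interval $[x,x(1+T^{\theta-1})]$ contains $O(1)$ elements of $\QQ$. Then $\LL_\ell(T)\ge\log y+c$ for large $T$ and all $0\le\ell\le(\log T)^{2/3}$.
\end{lemma}

\begin{proof}
Consider the weight
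\[
W(t)=\sum_{q,q'\in\QQ}r(q)r(q')\,\tau^{\Omega(q'/q)}(q'/q)^{it}.
\]
Let $\psi$ be a random completely multiplicative function whose values $\psi(p)$ are independent and follow the Poisson kernel on the unit circle, so that $\mathbb E\,\psi(p)^j=\tau^{|j|}$. Then $W(t)=\mathbb E\,|\sum_{q\in\QQ}r(q)\psi(q)q^{it}|^2\ge0$. Hence $M_\ell(T)I_0\ge|I_1|$, where
\[
I_0=\int_T^{2T}W(t)\,d\mu(t),\qquad I_1=\int_T^{2T}(-1)^\ell\zeta^{(\ell)}(1+it)W(t)\,d\mu(t).
\]
We apply Lemma \ref{kernel}. Its error terms are negligible, since $|\QQ|\le e^{2y^2}$. What remains are the triples $(n,q,q')$ with $|\log(q'/(qn))|\le\delta$, where $n=1$ in the case of $I_0$.

Suppose that such a triple has $q'\ne qn$, and write $q'/q=A/B$ in lowest terms. Then $1/A\le|1-Bn/A|\le2\delta$, so $A\ge\sqrt T$. All prime factors of $A$ are at most $Xy$. Hence $\Omega(q'/q)\gg y/\log y$, and $\tau^{\Omega(q'/q)}\le\exp(-y^{0.7})$. For a given $n$, each $q$ occurs with $O(1)$ values of $q'$, and conversely. So $2r(q)r(q')\le r(q)^2+r(q')^2$ shows that the sum of $r(q)r(q')$ over these pairs is $O(1)$. Finally $\log n\le2y^2+1$. The triples with $q'\ne qn$ therefore contribute $\ll(3y^2)^{\ell+1}\exp(-y^{0.7})\ll1/y$. We obtain $I_0\le1+O(1/y)$ and
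\begin{equation}\label{I1}
I_1=\sum_n\frac{\tau^{\Omega(n)}(\log n)^\ell}n\sum_{q:\ q,\,qn\in\QQ}r(q)r(qn)+O(1/y).
\end{equation}

Let $g$ be as in Proposition \ref{sum}, and take $n\le e^{2U}$ with $g(n)>0$. Summing over all $q$ gives $\tau^{\Omega(n)}\sum_qr(q)r(qn)=g(n)$. Choose $q$ at random with probability proportional to $r(q)r(qn)$. The exponents $v_p(q)$ are then independent. Each has the law $r^{(p)}(j)^2$, except when $p>w$ and $p\mid n$. In that case the law is
\[
\frac{r^{(p)}(j)r^{(p)}(j+1)}{\varphi(p/y)}\le\frac{r^{(p)}(j)^2+r^{(p)}(j+1)^2}{2\varphi(X)}.
\]
In all cases $\mathbb E\,v_p(q)^2\ll y^{1/10}$. Consequently
\[
\mathbb E\,h(q)\ll y^{21/20},\qquad\mathbb E\,\CC(q)=\overline\CC+O(y^{1/20}U),\qquad\operatorname{Var}\CC(q)\ll y^{11/10}\log y.
\]
Replacing $q$ by $qn$ changes $h$ and $\CC$ by at most $2U$. By the inequalities of Markov and Chebyshev, both $q$ and $qn$ lie in $\QQ$ with probability $1-O(y^{-1/2})$. All terms of the sum in \eqref{I1} are non-negative, so
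\[
M_\ell(T)\ge\big(1-O(y^{-1/2})\big)\sum_{n\le e^{2U}}\frac{g(n)(\log n)^\ell}n-O(1/y).
\]
Proposition \ref{sum}, with a slightly larger $c$, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
For a probability distribution $P$ on $\Z$ with distribution function $\Phi$, put
\begin{equation}\label{Ddef}
D(P)=\frac12\sum_{j,k}|j-k|P(j)P(k)=\sum_j\Phi(j)(1-\Phi(j)).
\end{equation}
For two distributions $P,P^*$ with finite means we have
\begin{equation}\label{energy}
\sum_{j,k}|j-k|P^*(j)P(k)-D(P)-D(P^*)=\sum_j\big(\Phi(j)-\Phi^*(j)\big)^2\ge0.
\end{equation}

We first choose the profile. For $0<v<1$ let $s=\sqrt{1-v^2}$ and $\alpha=v/(1+s)$, and put $e_v(j)=\sqrt s\,\alpha^{|j|}$. Summing geometric series gives $\sum_je_v(j)^2=1$ and $\sum_je_v(j)e_v(j+1)=v$. For $j\ge1$ we have $\sum_{k\ge j}e_v(k)^2=\alpha^{2j}/(1+\alpha^2)$. Thus $d(v)=D(e_v^2)$ satisfies
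\[
d(v)=\frac{v^2(4-v^2)}{8s},\qquad d'(v)=\frac vs+\frac{3v^5}{8s^3}=\frac{v\,(1-v^2+\frac38v^4)}{(1-v^2)^{3/2}}.
\]
Since $d'$ increases from $0$ to $\infty$, the equation $d'(\varphi_0(x))=1/x$ defines a decreasing function $\varphi_0$ on $(0,\infty)$. It satisfies $1-\varphi_0(x)^2\asymp x^{2/3}$ as $x\to0$. We have $\varphi_0(x)>v$ exactly when $x<1/d'(v)$, so Fubini's theorem gives
\[
\int_0^\infty d(\varphi_0(x))\,dx=1,\qquad c(\varphi_0)=-\int_0^1\log d'(v)\,dv.
\]
Using $-\log(1-u)\ge u+u^2/2$ with $u=v^2-\frac38v^4$, we get
\[
c(\varphi_0)\ge3\log2-2+\Big(\frac13-\frac3{40}\Big)+\frac12\Big(\frac15-\frac3{28}+\frac1{64}\Big)>0.39>\frac\gamma2+\frac1{10}.
\]
Take $r_x=e_{\varphi_0(x)}$ for $0<x\le X$. This is a profile, since $\sum_jj^2e_v(j)^2\ll s^{-2}$. Fix $X$ so large that $c(\varphi)>\frac\gamma2+\frac1{10}$, and define $\theta\in(0,\frac13)$ by $\int_0^Xd(\varphi_0(x))\,dx=1-3\theta$.

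Let $y=\log T$ and $P_p(j)=r^{(p)}(j)^2$, and choose
\[
f_p(j)=\sum_k|j-k|P_p(k)-D(P_p).
\]
The function $d(\varphi_0(x))$ is continuous and $\ll x^{-1/3}$ on $(0,X]$. So the prime number theorem gives
\[
\overline\CC=\sum_{p\le Xy}D(P_p)\log p=O(wy^{1/20})+\sum_{w<p\le Xy}d(\varphi_0(p/y))\log p=(1-3\theta+o(1))y.
\]
Hence $\CC(q)\le(1-2\theta)y$ for all $q\in\QQ$.

We check the hypothesis of Lemma \ref{reson} by the averaging argument behind the Plotkin and Johnson bounds for codes. Let $q_1<\dots<q_k$ be elements of $\QQ$ in $[x,x(1+T^{\theta-1})]$. If $i>j$ and $q_i/q_j=A/B$ in lowest terms, then $A>B\ge T^{1-\theta}$. Thus $h(q_i/q_j)\ge2(1-\theta)y$. Let $P_p^*$ be the distribution of $v_p(q_i)$ for a uniformly chosen index $i$. By \eqref{energy},
\[
\Big(1-\frac1k\Big)(1-\theta)y\le\frac1{2k^2}\sum_{i,j}h(q_i/q_j)=\sum_pD(P_p^*)\log p\le\frac1k\sum_i\CC(q_i)\le(1-2\theta)y.
\]
So $k\le1/\theta$, and Lemma \ref{reson} applies with $c=\frac1{10}$.
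\end{proof}

\section{Proof of Theorem \ref{middle}}

\begin{proof}
By Proposition \ref{small} we may assume that $\ell\ge\sqrt{\log T}$. Fix a small $\theta>0$. Put
\[
V=\min(2\ell,\log T),\qquad x=\lceil e^{(1-2\theta)V}\rceil,\qquad P(t)=\sum_{x\le m<2x}m^{it}.
\]
If $m<2x$ and $n\ne m$, then $|\log(m/n)|\ge1/(2x)>\delta$. So Lemma \ref{kernel} gives
\[
\int_T^{2T}|P|^2d\mu=x+o(1),\qquad
\int_T^{2T}(-1)^\ell\zeta^{(\ell)}(1+it)P(t)\,d\mu=\sum_{x\le m<2x}\frac{(\log m)^\ell}m+o(1).
\]
By the Cauchy--Schwarz inequality, $M_\ell(T)\gg(\log x)^\ell x^{-1/2}\gg(1-2\theta)^\ell V^\ell e^{-V/2}$. Moreover
\[
\big(V^\ell e^{-V/2}/\ell!\big)^{1/(\ell+1)}\sim\frac V\ell\,e^{1-V/(2\ell)}=F\Big(\frac\ell{\log T}\Big).
\]
We apply \eqref{convert} and let $\theta\to0$.
\end{proof}

\section{Proof of Theorem \ref{asym}}

\begin{proof}
For $T\le t\le2T$ put $L=\log(t/2\pi)$ and $R=\ell/L$. Then $R\ge1+\eps$ and $R^2=o(T)$. Write the functional equation as $\zeta(s)=\chi(s)\zeta(1-s)$. Stirling's formula gives $|\chi(1+it)|\sim e^{-L/2}$, and $(\chi'/\chi)(1+it-z)=-L+O(R/T)$ for $|z|\le R$. Hence
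\begin{equation}\label{chi}
\chi(1+it-z)=(1+o(1))\chi(1+it)e^{Lz}\qquad(|z|\le R).
\end{equation}
Cauchy's formula on the circle $z=Re^{i\vartheta}$ now shows that
\[
\zeta^{(\ell)}(1+it)=(-L)^\ell\chi(1+it)\int_{-\pi}^\pi(1+o(1))\,\zeta(z-it)k(\vartheta)\,d\vartheta,\qquad
k(\vartheta)=\frac{\ell!}{2\pi\ell^\ell}\exp(\ell e^{i\vartheta}-i\ell\vartheta).
\]
Here $\int_{-\pi}^\pi k(\vartheta)\,d\vartheta=1$ and $|k(\vartheta)|\ll\sqrt\ell\,e^{-\ell(1-\cos\vartheta)}$. In particular $\int|k|\ll1$.

On the arc $\Real z\le1+\eps/2$ we have $\zeta(z-it)\ll\exp(L(1+\eps/2-\Real z))$. This follows from the convexity bound if $\Real z\ge-1$, and from \eqref{chi} and the functional equation otherwise. So this arc contributes $\ll\sqrt\ell\exp(-L(R-1-\eps/2))$, which is exponentially small in $\ell$.

On the rest of the circle $\zeta(z-it)$ is bounded, so the part with $|\vartheta|>\ell^{-1/3}$ contributes $o(1)$. For $|\vartheta|\le\ell^{-1/3}$ we have $\zeta(z-it)-\zeta(R-it)\ll R2^{-R/2}|\vartheta|=o(1)$. Altogether, uniformly in $t$ and $\ell$,
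\[
\big|\zeta^{(\ell)}(1+it)\big|=L^\ell e^{-L/2}\big(|\zeta(R-it)|+o(1)\big).
\]
The factor $L^\ell e^{-L/2}$ increases with $t$, and $|\zeta(R-it)|\le\zeta(R)=\zeta(\ell/\log T)+o(1)$. This proves the upper bound.

On $[2T-T^{1/4},2T]$ the factor $L^\ell e^{-L/2}$ is asymptotic to its value at $2T$. For fixed $N$ and $\eta>0$, the set of $t$ with $|n^{it}-1|<\eta$ for all $n\le N$ has bounded gaps, by almost periodicity. So it meets this interval when $T$ is large. As $R\ge1+\eps$, we obtain points of the interval with $\zeta(R-it)=\zeta(R)+o(1)$. This proves the lower bound.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Write $\ell=\lambda\log T$ and fix a small $\eps>0$. Proposition \ref{small} covers $\ell\le(\log T)^{2/3}$. Theorem \ref{middle} gives
\begin{equation}\label{gap}
\LL_\ell(T)\ge\Big(\min\Big(\frac43,F(\lambda_0-\eps)\Big)+o(1)\Big)\log_2T\qquad\big((\log T)^{2/3}\le\ell\le(\lambda_0-\eps)\log T\big).
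\end{equation}
The minimum exceeds $1$. So \eqref{mainineq} holds whenever $\lambda\le\lambda_0-\eps$.

Suppose that $\lambda\ge\lambda_0+\eps$ and $\ell\le\sqrt T$. Theorem \ref{asym} and \eqref{convert} give
\[
\LL_\ell(T)\sim F(\lambda)(\log_2T+\log\lambda)\le F(\lambda_0+\eps)\log_2T+1.
\]
If $\sqrt T<\ell\le e^T$, take $R=\frac12\log\ell\le T/2$. The functional equation and Stirling's formula give $Z(R)\le\exp(O(R\log T))=e^{o(\ell)}$. So $\LL_\ell(T)\le2+o(1)$ by \eqref{cauchy}. Since $F(\lambda_0+\eps)<1$, the last assertion of the theorem follows. In particular \eqref{mainineq} fails for $(\lambda_0+\eps)\log T\le\ell\le e^T$.

It remains to see that there is a single transition. Let $Q_\ell$ be the left side of \eqref{mainineq} divided by the right side. For $2\le\lambda\le3$, Theorem \ref{asym} and Lemma \ref{moments}(c) give
\[
\frac{Q_{\ell+1}}{Q_\ell}\sim\frac{\Y_\ell\log T}{\Y_{\ell+1}\log_2T}\le\frac e{2\lambda}+o(1)\le\frac e4+o(1).
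\]
Thus $Q_\ell$ decreases strictly in this range. As $2<\lambda_0<3$ and $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{upper}}

\begin{proof}
By Theorem \ref{main} we may assume that $\ell\le3\log T$. It suffices to treat separately the cases where $\ell$ is fixed and where $\ell\to\infty$. Fix a small $\eta>0$, and put
\[
R_0=1-\Theta-2\eta,\qquad y=(\log T)^{1/R_0},\qquad E(s)=\exp\Big(\sum_{2\le n\le y}\frac{\Lambda(n)}{n^s\log n}\Big).
\]
The Borel--Carath\'eodory theorem gives $\log\zeta(s)\ll\log T$ for $\Real s\ge\Theta+\eta$ and $T/2\le\Imag s\le3T$. Apply Perron's formula, truncated at height $y^3$, and move the contour to this abscissa, as in \cite[Lemma 1]{GS}. For $s=1+it-z$ with $T\le t\le2T$ and $|z|\le R_0$, we get
\begin{equation}\label{logapprox}
\log\zeta(s)-\log E(s)\ll y^{\Theta+\eta-\Real s}\log T\log y=y^{\Real z-\eta}\log y.
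\end{equation}
This implies \eqref{eulerhyp}. If $\ell\to\infty$, Lemma \ref{euler} gives $\LL_\ell(T)\le(1+o(1))\log y$.

Now let $\ell$ be fixed. For $|z|\le1/\log y$ we have $E(s)\ll\log y$, so \eqref{logapprox} gives $\zeta(s)-E(s)\ll y^{-\eta}\log^2y$. The Dirichlet coefficients of $E$ are non-negative. Hence Cauchy's estimate yields
\[
M_\ell(T)\le|E^{(\ell)}(1)|+o(1)=E(1)\B_\ell(\beta_1,\dots,\beta_\ell)+o(1),\qquad\beta_k=\sum_{n\le y}\frac{\Lambda(n)(\log n)^{k-1}}n.
\]
By Mertens' estimates, $E(1)\sim e^\gamma\log y$ and $\beta_k\sim(\log y)^k/k$. So Lemma \ref{moments}(a) again gives $\LL_\ell(T)\le(1+o(1))\log y$. Finally let $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

\begin{proof}
For fixed $\ell$ this is \cite[Theorem 7]{Y}, so let $\ell\to\infty$. Fix $\eta>0$ and $0<R_0<\frac12$, and put $y=(\log T)^{1+\eta}$.

If the second argument of $\Psi$ in \eqref{yconj} exceeds $y$, then $\log^2x\ge\log T$, and that argument is $(\log x)^{2+o(1)}$. Rankin's bound then shows that the right side of \eqref{yconj} is at most $x^{1/2+o(1)}$. So $\sum_{n\le x}n^{-it}\ll\Psi(x,y)+x^\beta$ for $x\le T/2$, with any fixed $\beta\in(\frac12,1-R_0)$. By \cite[Theorem 4.11]{T} and partial summation, for $|z|\le R\le R_0$,
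\[
\zeta(1+it-z)=\sum_{n\le T/2}n^{z-1-it}+O(1)\ll\int_1^\infty\big(\Psi(x,y)+x^\beta\big)x^{R-2}dx\ll\prod_{p\le y}\big(1-p^{R-1}\big)^{-1}.
\]
We apply Lemma \ref{euler}, and let $\eta\to0$ and $R_0\to\frac12$. This proves the theorem for $\ell\le\frac12\log T$.

The last product is $T^{o(1)}$, so the Lindel\"of hypothesis follows; this implication was noted by Dong, Zhao and Zhou \cite{DZZ}. For $\lambda=\ell/\log T\in[\frac12,3]$ we therefore have $Z(\lambda)\le T^{\lambda-1/2+o(1)}$. Taking $R=\lambda$ in \eqref{cauchy} gives $\LL_\ell(T)\le(F(\lambda)+o(1))\log\ell$.
\end{proof}

\section{Proof of Theorem \ref{ruzsa}}

\begin{proof}
By \eqref{gap} we may assume that $\ell\le(\log T)^{2/3}$. We use Lemma \ref{reson} with $\theta=\frac12$, $X=1$ and a large fixed $K$. Let $r_x^2$ be the uniform distribution on $\{0,\dots,J(x)-1\}$, where $J(x)=\lceil2x^{-1/3}\rceil$. This is a profile with $\varphi=1-1/J$ on $(0,1]$, and $c(\varphi)\ge-\frac32$. Take $f_p(j)=|j|$ for $p\le w$, and $f_p=0$ otherwise. Then $\QQ$ consists of integers $q$ with $\CC(q)\le2y^{0.99}$.

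Fix an integer $k>k(1/(12K))$. For large $T$, the least common multiple $m$ of any $k$ elements of $\QQ$ satisfies
\[
\log m\le2ky^{0.99}+3\sum_{p\le y}(y/p)^{1/3}\log p\le6y=6K\log T.
\]
Thus $T^{-1/2}\le m^{-1/(12K)}$. By Ruzsa's conjecture, these $k$ elements cannot all lie in an interval $[x,x(1+T^{-1/2})]$. Lemma \ref{reson} gives $\LL_\ell(T)\ge\log_2T+\log K-2$, and $K$ is arbitrary.
\end{proof}

\section{A conjecture on the secondary term}\label{last}

The conjecture of Granville and Soundararajan \cite{GS} suggests the following.

\begin{conjecture}
Fix $\eps>0$. Then $\LL_\ell(T)=\log_2T+\log_3T+O_\eps(1)$ uniformly for $0\le\ell\le(\log T)^{1/2-\eps}$.
\end{conjecture}

We can prove neither half of this. For the lower bound, our method would need $y$ of order $\log T\log_2T$. The obstacle is the number of elements of $\QQ$ in a short interval, which we can bound unconditionally only when $y$ is at most a certain constant times $\log T$.

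\end{document}
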